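\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\textbf{Stability criterion and lower bound on the electroweak wall velocity for a general equation of state}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subsonic bubble walls corrugate when they move more slowly than a critical velocity. So far this velocity has been computed with specific models of the friction and of the plasma, and with the reheating of a planar wall. We derive a criterion for any equation of state and any local friction law. It compares the slope of the entropy production at the wall with the pressure jump. The criterion is always necessary for linear stability. For a wide class of friction laws, which includes local thermal equilibrium, we prove that it is also sufficient, at all wavelengths. We then prove a closed-form lower bound on the velocity of a stable spherical bubble in terms of quantities at the nucleation temperature. The bound is asymptotically sharp, and at small supercooling it is parametrically stronger than the planar result. Finally, we solve the stability problem of a slow spherical bubble for every multipole and find the same threshold.
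\end{abstract}

\section{Introduction}

Electroweak baryogenesis takes place at the walls of the bubbles which nucleate in a first-order phase transition, and its yield depends on the wall velocity $v_w$ \cite{mr12}. Many calculations assume a subsonic wall, that is, a weak deflagration, with $v_w\lesssim0.1$. Since the friction is hard to compute, constraints on $v_w$ which do not need its magnitude are valuable.

One such constraint comes from the corrugation instability of deflagrations \cite{landau}, which was brought to cosmology in Refs.~\cite{link,kf92}. Huet et al.~\cite{hkllm} found that the dependence of $v_w$ on temperature removes the instability above a critical velocity $v_{\rm crit}$. M\'egevand and Membiela \cite{mm14} included the fluctuations on both sides of the wall. M\'egevand, Membiela and S\'anchez \cite{mms} used this analysis to obtain a lower bound on $v_w$ as a function of the latent heat and the nucleation temperature $T_n$. Their bound assumes the bag equation of state (EOS), a friction force $\eta\langle\gamma v\rangle$, and the reheating of a planar wall. The same approximations underlie recent calculations of gravitational waves from the instability \cite{mm26a,mm26b}, where the spherical case is listed as an open problem.

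In the meantime, the stationary problem has been reformulated in terms of entropy. In local thermal equilibrium (LTE) the product $\gamma T$ is continuous across the wall \cite{agt,alv23}. This limit bounds $v_w$ from above, and the ballistic limit bounds it from below \cite{alv24}. Between the two, the velocity is fixed by the entropy produced at the wall \cite{klmnz,cilow}. These works do not treat corrugations. For non-relativistic isothermal fluids, Benzoni-Gavage showed that reversible phase boundaries carry neutral surface waves and that a small dissipation stabilizes them \cite{bg}; surface tension was included in Ref.~\cite{bgf}.

Here we take from these two lines of work the idea of describing the wall by its entropy production. With it we remove the three approximations of Ref.~\cite{mms}, and we exclude oscillatory instabilities as well as those which set in at zero frequency.

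The paper is organized as follows. Sec.~\ref{planar} gives the stability criterion. In Sec.~\ref{sph} we turn to spherical bubbles and state the lower bound on $v_w$. Sec.~\ref{models} applies the results to electroweak models and compares them with Ref.~\cite{mms}. In Sec.~\ref{discu} we discuss consequences and limitations, and we conclude in Sec.~\ref{conclu}. The proofs are in Apps.~\ref{apdisp}--\ref{apsph}.

\section{Wall propagation and stability for a general friction law}\label{planar}

\subsection{Matching conditions and entropy production}

As in Refs.~\cite{hkllm,mm14}, we consider a perfect fluid without conserved charges and a thin wall of constant tension $\sigma>0$. The unbroken ($u$) and broken ($b$) phases have arbitrary pressures $p_u(T)$ and $p_b(T)$. The entropy density is $s=dp/dT$, the enthalpy density is $w=Ts$, and the sound speed $c$ is given by $d\ln s/d\ln T=1/c^2$, with $0<c<1$.

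At each point of the wall we use the frame in which the wall is at rest and the flow is normal to it. For a weak deflagration the flow speeds satisfy $v_u<c_u$, $v_b<c_b$ and $\Delta v\equiv v_b-v_u>0$. We define
\begin{equation}
j=s\gamma v,\qquad \theta=\gamma T,\qquad J=j\theta,\qquad \Pi=Jv+p .
\end{equation}
Thus $j$, $J$ and $\Pi$ are the fluxes of entropy, energy and momentum. Since $dp+J\,dv=w\,d\ln\theta$, in each phase we have
\begin{equation}
d\Pi=J\left(v\,d\ln j+v^{-1}d\ln\theta\right). \label{dpi}
\end{equation}

Energy-momentum conservation requires that $J$ and the tangential velocity be continuous, and that $\Pi_u-\Pi_b=\sigma\mathcal K$, where $\mathcal K$ is the extrinsic curvature of the wall worldvolume. The entropy production is measured by
\begin{equation}
\Lambda=\ln(j_b/j_u)=\ln(\theta_u/\theta_b)\geq0 .
\end{equation}
We shall compare it with the dimensionless pressure jump of the stationary planar front,
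\begin{equation}
G=\frac{p_u(T_u)-p_b(T_b)}{w_b(T_b)}=\gamma_b^2v_b\Delta v>0 .
\end{equation}

For subsonic flow, $(j,\theta)$ are good coordinates for the state of the fluid. The three numbers $j_u,\theta_u,\Lambda$ therefore fix the states on both sides, and also $\mathcal K$. Microphysics supplies one relation among them. Any relation between $T_{u,b}$, $v_{u,b}$ and $\mathcal K$ which can be solved for $\Lambda$ takes the form $\Lambda=\Lambda(j_u,\theta_u)$, and this is what we mean by a local friction law. Only its first derivatives matter for linear stability,
\begin{equation}
A=\frac{\partial\Lambda}{\partial\ln j_u},\qquad
B=\frac{\partial\Lambda}{\partial\ln\theta_u},\qquad
C=A+v_uv_bB . \label{abc}
\end{equation}
In LTE we have $A=B=C=0$.

To connect with the usual language, let $F=w_u\Lambda$. For a weak transition this is the friction force per unit area. Write its local behavior as $F\propto T_u^m(\gamma_uv_u)^\nu$, and set $h=1+(1+\nu)/c_u^2-m$. Then
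\begin{equation}
A=\Lambda\left[\nu+\frac{h\,v_u^2}{1-v_u^2/c_u^2}\right],\qquad
C=\Lambda\left[\nu-\frac{h\,v_u\Delta v}{1-v_u^2/c_u^2}\right]. \label{acnu}
\end{equation}
We call the friction \emph{normal} if $0\leq C\leq A$. For $\Lambda>0$ this means
\begin{equation}
0\leq h\leq \frac{\nu\,(1-v_u^2/c_u^2)}{v_u\Delta v}.
\end{equation}
Roughly, the force must grow with the velocity and must not grow very steeply with the temperature. For instance, take $F=\eta\gamma_uv_u$ with constant $\eta$ and $c_u^2=1/3$. The condition is then $7v_uv_b-4v_u^2\leq1$, which holds for every latent heat if $v_b\leq4/7$. This covers nearly the whole range $v_b<1/\sqrt3$.

\subsection{The stability criterion}

Consider perturbations of a planar front which are proportional to $e^{\Omega t+ikx^\perp}$, with $k>0$, and which decay away from the wall. We call the front stable if none of them has ${\rm Re}\,\Omega>0$. In each phase we define
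\begin{equation}
\Gamma=\gamma\sqrt{1-v^2/c^2},\qquad Q=\sqrt{\Omega^2/c^2+\Gamma^2k^2},\qquad {\rm Re}\,Q>0 .
\end{equation}
In App.~\ref{apdisp} we show that the growing modes are the zeros of
\begin{align}
\mathcal D(\Omega)={}&\Big(1-\frac AG\Big)\Delta v\Big(Q_uQ_b+\frac{\Omega^2}{v_uv_b}\Big)
+\frac CG\,\Omega\Big(Q_u+Q_b+\frac{\Delta v\,\Omega}{v_uv_b}\Big)\nonumber\\
&+S\,(v_uQ_b+v_bQ_u)+\mathcal R\,\mathcal B, \label{disp}
\end{align}
where
\begin{gather}
S=\frac{\sigma(\Omega^2+k^2)}{J\Delta v},\qquad
\mathcal R=1+\frac{Q_b+v_b\Omega/c_b^2}{v_b(\Omega+v_bQ_b)},\label{SR}\\
\mathcal B=C\Omega\,(Q_u+\Omega/v_u)+S\left[Av_bQ_u+(A-C)\Omega\right].
\end{gather}
The zeros can be counted without any approximation.

\medskip\noindent\textbf{Result I.} \emph{Consider a weak deflagration with any EOS and any local friction law.}

\emph{(a) If $A>G$, there is a real growth rate $\Omega>0$ for all sufficiently small $k$. If also $C\leq A$, this is so for all $k<k_c$, where}
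\begin{equation}
k_c=\frac{J\Delta v^2}{\sigma}\Big(\frac AG-1\Big)
\left[\frac{v_u}{\Gamma_u}+\frac{v_b+A(v_b+1/v_b)}{\Gamma_b}\right]^{-1}. \label{kc}
\end{equation}

\emph{(b) If $0\leq C\leq A\leq G$, there is no mode with ${\rm Re}\,\Omega>0$ for any $k$.}

\emph{Hence, for normal friction, the front is stable if and only if}
\begin{equation}
\frac{\partial\Lambda}{\partial\ln j_u}\bigg|_{\theta_u}\leq\frac{p_u-p_b}{w_b}. \label{crit}
\end{equation}

\medskip
The criterion has a simple geometric form. Stationary planar fronts form a one-parameter family, which is traced by changing the ambient temperature. Along it, Eq.~(\ref{dpi}) and $\Pi_u=\Pi_b$ give $d\Lambda=G\,[d\ln j_u-d\ln\theta_u/(v_uv_b)]$. Combining this with Eq.~(\ref{abc}), we find for $C>0$
\begin{equation}
\frac{d\ln(\gamma_uT_u)}{d\Lambda}=\frac{v_uv_b}{GC}\,(G-A). \label{turn}
\end{equation}
\emph{The critical velocity is thus the turning point of $\gamma_uT_u$ along the family of stationary solutions}, and the stable side is that on which $\gamma_uT_u$ grows with the entropy production. This can be understood from Bernoulli's theorem. A steady flow conserves $\gamma T$ along streamlines, so a static corrugation has the same $\theta_u$ everywhere but a varying flux. At long wavelengths the wall can sustain this only at a turning point of $\theta_u$. In App.~\ref{apcheck} we check that, for the model of Ref.~\cite{mms}, the turning point reproduces the equation for $v_{\rm crit}$ used there.

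Part (b) includes $A=C=0$. Therefore, \emph{every weak deflagration in LTE is stable}, whatever its velocity and supercooling. In this case Eq.~(\ref{disp}) reduces at long wavelengths to $\Omega^2+v_uv_bQ_uQ_b=0$. This describes undamped surface waves, the relativistic counterpart of those of Ref.~\cite{bg}.

\section{Spherical bubbles}\label{sph}

\subsection{Reheating and the lower bound on the wall velocity}

Consider an isolated bubble with the standard self-similar deflagration profile \cite{ekns}. The interior is at rest, so $v_b=v_w$. At wavelengths much shorter than the radius the wall is locally planar, and Result I applies with the values of $T_{u,b}$ and $v_{u,b}$ at the wall. To express it in terms of $T_n$ we must control the reheating. In App.~\ref{apbound} we prove that, for any EOS,
\begin{equation}
\gamma_uT_u\leq\gamma_wT_n\,e^{G(1-v_w)} . \label{reheat}
\end{equation}
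For a slow wall this makes $T_u/T_n-1$ quadratic in $v_w$, whereas it is linear for a planar wall. The weak reheating of slow spherical bubbles is known \cite{k85,kn11}. What we need here is an exact inequality.

We compare the two phases at equal temperature through
\begin{equation}
P=p_b-p_u,\qquad \Delta w=w_u-w_b,\qquad \bar L=\Delta w/w_u .
\end{equation}
At the critical temperature $T_c$, $\Delta w$ is the latent heat $L$, and $\bar L$ is the parameter of Ref.~\cite{mms}.

\medskip\noindent\textbf{Result II.} \emph{Suppose that both phases exist over the range of temperatures present in the flow, and that in this range $c_0\leq c_b(T)\leq c_u(T)$ for some constant $c_0>0$. Let $\kappa=1+1/c_0^2$, and let $P$ and $\Delta w$ be positive at $T_n$. Suppose that the friction satisfies $A\geq n\Lambda$, with $0<n\leq1$. If the wall of the bubble is stable, then}
\begin{equation}
v_w^2\;\geq\;\frac{P}{\left(1/n+\bar L/2\right)(\Delta w+\kappa P)+P/c_0^2}\;\bigg|_{T=T_n}. \label{bound}
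\end{equation}

\medskip
No expansion in the velocity, the supercooling or the latent heat is involved, and the magnitude of the friction does not appear. The condition $c_b\leq c_u$ says that $\bar L(T)$ does not increase with $T$. By Eq.~(\ref{acnu}), one can take $n=1$ for any friction which is at least linear in $\gamma_uv_u$ and has $h\geq0$. Some hypothesis of this kind is unavoidable, since a wall with $A=C=0$ is stable at any subsonic speed.

\subsection{Deformations of a slow bubble}

For slow walls we can dispense with the locally planar approximation. We take $v_w\to0$ at fixed $\bar L$ and fixed $\hat A=A/G$, with $B=O(v_w^2)$ as in Eq.~(\ref{acnu}). The flow is then incompressible. We consider bubbles large enough that surface tension is negligible for the multipole in question. The radius is $v_wt+\zeta(t)Y_{\ell m}$.

\medskip\noindent\textbf{Result III.} \emph{In this limit $\zeta$ obeys a third-order linear equation. Its solutions $\zeta\propto t^\alpha$ have $d_3\alpha^3+d_2\alpha^2+d_1\alpha+d_0=0$, where, with $\Psi=1-\bar L$ and $N=\ell+1$,}
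\begin{align}
d_3&=\bar L,\qquad d_2=\bar L(\ell+3)+\hat A(\ell+\Psi N),\nonumber\\
d_1&=2\bar LN+\bar L\Psi\ell(\ell-1)+\hat A\left[2\bar L\ell+\Psi N(2\ell+1)\right],\label{cubic}\\
d_0&=\bar L\Psi N\ell(\ell-1)(1-\hat A).\nonumber
\end{align}
\emph{If $0\leq A\leq G$, $\zeta$ stays bounded for all $\ell\geq2$. If $A>G$, each $\ell\geq2$ has exactly one growing mode, and for large enough $\ell$ it grows faster than the radius.}

\medskip
The derivation is in App.~\ref{apsph}. The threshold is the same for all multipoles and coincides with the planar one. For $\ell=1$ we find the root $\alpha=0$, which is a translation of the bubble. For $\hat A\to\infty$ the flux through the wall is frozen, and the problem becomes that of a spherical flame \cite{il69}. For $\bar L\ll1$, the condition $\alpha>1$ gives $\ell\gtrsim2/[\bar L(1-G/A)]$, in agreement with the estimate of Ref.~\cite{mm26b}.

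\section{Electroweak phase transition models}\label{models}

\subsection{Weak transitions}

Let us work to first order in $P/w$ and $\Delta w/w$, at fixed $v_w<c$. The matching conditions give
\begin{equation}
\Lambda=\frac Pw,\qquad G=\frac{v_w^2}{1-v_w^2/c^2}\,\frac{\Delta w+(1+1/c^2)P}{w}.
\end{equation}
For $A=n\Lambda$ and $c_0=c$, the condition $A\leq G$ coincides with (\ref{bound}) to this order. The bound is therefore sharp for weak transitions, for every $n$ and any supercooling. Using Eq.~(\ref{acnu}) instead, the threshold is
\begin{equation}
v_{\rm crit}^2=\frac{\nu P}{\Delta w+mP}. \label{weak}
\end{equation}

Only the logarithmic slopes of the friction enter. The force $\eta\gamma v$ gives $v_{\rm crit}^2=P/\Delta w$. The saturating force $\eta v$ has $\nu=1/\gamma^2$ and gives the smaller value $P/(\Delta w+P)$. In Ref.~\cite{mms} it was argued that a friction weaker than $\eta\gamma v$ should raise $v_{\rm crit}$, so that their bound would be conservative. Eq.~(\ref{weak}) shows that saturation lowers it.

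\subsection{Small supercooling}

Now let $T_n\to T_c$ with $\bar L$ arbitrary. The flow is the incompressible one of App.~\ref{apsph}. To leading order we have $\Delta v=\bar Lv_w$, $G=\bar Lv_w^2$, and
\begin{equation}
\ln(T_u/T_n)=(2-\bar L/2)\,G,\qquad \ln(T_b/T_n)=G-\Lambda .
\end{equation}
Since $A=\nu\Lambda$ in this limit, a slow bubble with linear friction is stable precisely when its interior is at least as hot as the ambient plasma.

We now expand $p_u(T_u)-p_b(T_b)=w_bG$ around $T_n$ and use $P(T_n)=L(1-T_n/T_c)$. This gives
\begin{equation}
1-T_n/T_c=v_w^2\left[(1-\bar L)\Lambda/G+3\bar L/2\right].
\end{equation}
The conditions $0\leq\Lambda\leq G/\nu$ then define the window of stable velocities,
\begin{equation}
\frac{1-T_n/T_c}{(1-\bar L)/\nu+3\bar L/2}\leq v_w^2\leq\frac{2\,(1-T_n/T_c)}{3\bar L}. \label{window}
\end{equation}
The upper end is the LTE velocity. For $\nu=1$ the lower end is $(1-T_n/T_c)/(1+\bar L/2)$, which agrees with (\ref{bound}). Hence the bound with $n=1$ is also sharp at small supercooling, for every latent heat.

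For $1-T_n/T_c\ll\bar L^2$, the planar formula of Ref.~\cite{mms} gives $v_{\rm crit}\simeq\sqrt3\,(1-T_n/T_c)/\bar L$. This is linear in the supercooling, whereas our bound goes as its square root. The ratio of the two diverges as $T_n\to T_c$.

\subsection{The bag model}

For the bag EOS we have $c_u^2=c_b^2=1/3$, a constant $\bar L$, $P=\frac L4(1-T^4/T_c^4)$ and $\Delta w+4P=L$. Result II with $n=1$ becomes
\begin{equation}
v_w^2\geq\frac{1-(T_n/T_c)^4}{7+2\bar L-3(T_n/T_c)^4}. \label{bag}
\end{equation}
For $\bar L=0.1$ and $T_n/T_c=0.999$ this requires $v_w>0.030$, while the planar formula of Ref.~\cite{mms} gives $0.014$. At large supercooling the value of Ref.~\cite{mms} can exceed (\ref{bag}), because the law $\eta\gamma v$ has $A>\Lambda$. The exact threshold for any given law follows from Eq.~(\ref{crit}).

\subsection{Thermal cubic term}

Consider the potential $D(T^2-T_0^2)\phi^2-ET\phi^3+\lambda\phi^4/4$, added to a radiation bath. Let $e=E^2/(\lambda D)$, and write the broken minimum as $\phi_b=2\varphi ET/\lambda$. The variable $\varphi$ goes from $1$ at $T_c$ to $3/2$ at $T_0$. Direct substitution gives
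\begin{equation}
\frac{P}{\Delta w}=\frac{e\,\varphi(\varphi-1)}{2(1-e\varphi)},\qquad
\frac{T_c^2}{T^2}-1=\frac{e\,(\varphi-1)(2\varphi-1)}{1-e}.
\end{equation}
We also have $\bar L\propto\varphi^2(1-e\varphi)$. For $e<4/9$ this decreases with $T$, as Result II requires. For a weak transition with $e\ll1$ and linear friction, Eq.~(\ref{weak}) gives
\begin{equation}
v_{\rm crit}^2=\frac{\varphi(T_n)}{2\varphi(T_n)-1}\left(1-\frac{T_n}{T_c}\right).
\end{equation}
Replacing the model by a bag EOS drops the first factor, and so overestimates $v_{\rm crit}^2$ by up to a factor $4/3$.

\section{Consequences and limitations}\label{discu}

Result II can be read as a limit on the supercooling. For the bag EOS, Eq.~(\ref{bag}) shows that a stable wall with $v_w\leq0.1$ and $n=1$ needs $T_n>0.984\,T_c$, whatever the latent heat and the friction coefficient. For any other model satisfying the hypotheses, the effective potential suffices to evaluate (\ref{bound}). A baryogenesis calculation which assumes a smaller $v_w$ uses a solution that is unstable to corrugation.

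When a microscopic calculation such as those of Refs.~\cite{cilow,wallgo} is available, Eq.~(\ref{turn}) gives a direct test, provided the friction is normal. One computes the stationary wall at two nearby ambient temperatures and checks whether $\gamma_uT_u$ and $\Lambda$ change in the same direction. No perturbation equations need to be solved. The gravitational-wave signal of Refs.~\cite{mm26a,mm26b} needs the opposite outcome, and so is absent for walls in LTE.

Our results are linear, and do not say what an unstable wall evolves into. They assume a thin wall with constant tension and a friction law without memory, which requires wavelengths longer than the transport lengths of the plasma. The instability of Result I(a) extends to arbitrarily long wavelengths, so the necessary condition, and with it the lower bound, is the part least affected by this restriction. Sufficiency is proved only for normal friction, and only the limit of slow walls is solved on the sphere. Hybrids and detonations are not covered. Finally, Sec.~\ref{sph} concerns an isolated bubble. Once the sound shells of different bubbles overlap, the ambient temperature differs from $T_n$, although the local criterion (\ref{crit}) still applies.

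\section{Conclusions}\label{conclu}

We have shown that a stable weak deflagration must satisfy $\partial\Lambda/\partial\ln j_u\leq(p_u-p_b)/w_b$, for any EOS and any local friction law. For normal friction this condition is also sufficient, and the threshold is the turning point of $\gamma_uT_u$ along the stationary solutions. In particular, subsonic walls in LTE have no growing corrugations.

For a spherical bubble the criterion implies the lower bound (\ref{bound}), which is sharp for weak transitions and, for linear friction, at small supercooling. In the latter regime the planar calculation underestimates the critical velocity by an arbitrarily large factor. For slow bubbles, the full spherical perturbation problem has the same threshold for every multipole.

\appendix

\section{The dispersion relation}\label{apdisp}

\subsection{Derivation}

The fluid flows towards positive $z$, and phase $u$ occupies $z<\zeta(t,x^\perp)$. With $\tau=\delta T/T$ and $a=\gamma^2\delta v$, the linearized Euler equations in each phase are \cite{hkllm,mm14}
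\begin{gather}
c^2(v\partial_ta+\partial_za+\partial_\perp v^\perp)+(\partial_t+v\partial_z)\tau=0,\nonumber\\
(\partial_t+v\partial_z)a+(v\partial_t+\partial_z)\tau=0,\qquad
\gamma^2(\partial_t+v\partial_z)v^\perp+\partial_\perp\tau=0 .
\end{gather}
The velocity component orthogonal to both $z$ and $x^\perp$ is simply advected, and vanishes for a growing mode. Among the solutions proportional to $e^{\Omega t+ikx^\perp+qz}$ there are two acoustic modes,
\begin{gather}
\tau=-\gamma^2(\Omega+vq)\psi,\qquad a=\gamma^2(q+v\Omega)\psi,\qquad v^\perp=ik\psi,\nonumber\\
(1-v^2/c^2)\,q_\pm=v(c^{-2}-1)\Omega\pm Q/\gamma^2 .
\end{gather}
There is also a vortical mode, with $q=-\Omega/v$, $\tau=0$ and $ikv^\perp=\Omega a/(\gamma^2v)$.

Let ${\rm Re}\,\Omega>0$. We have ${\rm Re}\,Q\geq{\rm Re}\,\Omega/c$, since $\partial Q/\partial k^2$ has a positive real part. Moreover,
\[
\frac1{c\gamma^2}-v(c^{-2}-1)=\frac{(c-v)(1+cv)}{c^2}>0 .
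\]
Hence ${\rm Re}\,q_+>0>{\rm Re}\,q_-$. Only the mode $q_+$ is allowed in phase $u$, and the other two are allowed in phase $b$.

Relative to the displaced wall, the normal rapidity changes by $a-\Omega\zeta$. The tangential velocity is $v^\perp+ikv\zeta\equiv ik\chi$, and $\chi$ is continuous. The variations $X=\delta\ln j$ and $Y=\delta\ln\theta$ are
\begin{equation}
X=\tau/c^2+(a-\Omega\zeta)/v,\qquad Y=\tau+v(a-\Omega\zeta). \label{XY}
\end{equation}
An acoustic mode has $\chi=\psi+v\zeta$, $Y=-\Omega\chi$ and $vX+\Omega\zeta=\pm Q\psi$. In front of the wall we thus have
\begin{equation}
Y_u=-\Omega\chi,\qquad v_uX_u+\Omega\zeta=Q_u(\chi-v_u\zeta). \label{up}
\end{equation}
Behind the wall, the two allowed modes span the solutions of
\begin{equation}
v_bX_b+\Omega\zeta+Q_b(\chi-v_b\zeta)=v_b(\mathcal R-1)(Y_b+\Omega\chi). \label{down}
\end{equation}
Indeed, both sides vanish for the acoustic mode. For the vortical mode the equation holds because
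\begin{equation}
\mathcal R-1=\frac{Q_b\Omega-\gamma_b^2v_bk^2}{v_b(\Omega^2-\gamma_b^2v_b^2k^2)}, \label{R2}
\end{equation}
which follows from Eq.~(\ref{SR}) and the definition of $Q_b$. At $\Omega=\gamma_bv_bk$ the two modes merge. The subspace of decaying solutions depends continuously on $\Omega$, so Eq.~(\ref{down}) holds there too.

Continuity of $J$ gives $X_b=X_u+\delta\Lambda$ and $Y_b=Y_u-\delta\Lambda$. We introduce $W=Y_u/(v_uv_b)$ and $Z=X_u-W$, so that the friction law reads $\delta\Lambda=AZ+CW$. By Eq.~(\ref{dpi}), the momentum condition $\delta\Pi_u-\delta\Pi_b=\sigma(\Omega^2+k^2)\zeta$ becomes
\begin{equation}
Z-\delta\Lambda/G+S\zeta=0 . \label{mom}
\end{equation}
Eliminating $\chi$ and $\delta\Lambda$ from Eqs.~(\ref{up}), (\ref{down}) and (\ref{mom}), we obtain
\begin{equation}
\begin{pmatrix}
1&1+v_bQ_u/\Omega&Q_u+\Omega/v_u\\
1+\mathcal RA&1-v_uQ_b/\Omega+\mathcal RC&\Omega/v_b-Q_b\\
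1-A/G&-C/G&S
\end{pmatrix}
\begin{pmatrix}Z\\W\\\zeta\end{pmatrix}=0 .
\end{equation}
Expanding along the last row, the determinant is $-\mathcal D/\Omega$, with $\mathcal D$ given by Eq.~(\ref{disp}).

\subsection{Proof of Result I}

The function $\mathcal D$ is analytic for ${\rm Re}\,\Omega>0$, continuous up to the imaginary axis, and real on the real axis. For large $|\Omega|$ in this half-plane we have $\mathcal D\simeq\mathcal D_\infty\Omega^3$, with
\begin{equation}
\mathcal D_\infty=\frac{\sigma}{J\Delta v}\left[\frac{v_u}{c_b}+\frac{v_b}{c_u}+\Big(1+\frac1{v_bc_b}\Big)\Big(\frac{Av_b}{c_u}+A-C\Big)\right].
\end{equation}
This is positive if $A\geq0$ and $C\leq A$. Writing $\varepsilon=1-A/G$, we also have
\begin{equation}
\mathcal D(0)=\varepsilon\Delta v\,\Gamma_u\Gamma_bk^2+\frac{\sigma k^3}{J\Delta v}\left[v_u\Gamma_b+\Gamma_u\big(v_b+A(v_b+1/v_b)\big)\right].
\end{equation}

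\emph{Part (a).} For $A>G$, we have $\mathcal D(0)<0$ exactly when $k<k_c$. If $C\leq A$, then $\mathcal D\to+\infty$ along the real axis, so there is a positive root.

If $C>A$, take $\Omega=\gamma_bv_bk$, for which $Q_b=\gamma_bk$. The terms containing $S$ are $O(k^3)$. The others are proportional to $k^2$, and their sum exceeds
\[
(A/G)\left[\Omega(Q_u+Q_b)-\Delta v\,Q_uQ_b\right].
\]
This is positive because $\Omega=v_bQ_b>\Delta v\,Q_b$. For small $k$ there is thus a root in $(0,\gamma_bv_bk)$.

\emph{Part (b).} Assume first that $0<C\leq A\leq G$. Then $\mathcal D(0)>0$, $\varepsilon\geq0$ and $\varepsilon+C/G\leq1$. We follow $\mathcal D$ along $\Omega=i\omega$, $\omega>0$. In each phase, $Q$ is real and positive for $\omega<c\,\Gamma k$, and $Q=i|Q|$ otherwise. Since $c\,\Gamma<1$, we have $S>0$ whenever one of the $Q$'s is real and positive. If $Q_b>0$, Eq.~(\ref{R2}) gives
\begin{equation}
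\mathcal R=r_1-\frac{i\omega Q_b}{v_bd},\qquad r_1=1+\frac{\gamma_b^2k^2}{d},\qquad d=\omega^2+\gamma_b^2v_b^2k^2 .
\end{equation}
If $Q_b=i|Q_b|$, Eq.~(\ref{SR}) shows that $\mathcal R$ is real and positive. There are four cases.

(i) Let $Q_u,Q_b>0$. Set $r_2=Q_uQ_b/d$ and $\Theta=S-\omega^2/(v_uv_bQ_u)$. We have $r_2<r_1$, because $Q_uQ_b<\gamma_u\gamma_bk^2<\gamma_b^2k^2$. The imaginary and real parts are
\begin{align}
\frac{{\rm Im}\,\mathcal D}{\omega}={}&\frac CG(Q_u+Q_b)+Cr_1Q_u+S(A-C)(r_1-r_2)-Cr_2\Theta,\\
{\rm Re}\,\mathcal D={}&\varepsilon\Delta v\,Q_uQ_b-\Big(\varepsilon+\frac CG\Big)\frac{\Delta v\,\omega^2}{v_uv_b}+S(v_uQ_b+v_bQ_u)\nonumber\\
&+r_1\Big(SAv_bQ_u-\frac{C\omega^2}{v_u}\Big)+\frac{\omega^2r_2}{v_bQ_u}\left[CQ_u+S(A-C)\right].
\end{align}
If $\Theta\leq0$, then ${\rm Im}\,\mathcal D>0$. If $\Theta>0$, we use $\Delta v<v_b$, $\varepsilon+C/G\leq1$ and $A\geq C$ to obtain
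\[
{\rm Re}\,\mathcal D\geq(1+Cr_1)\,v_bQ_u\Theta>0 .
\]

(ii) Let $Q_u>0$ and $Q_b=i|Q_b|$. Then $\mathcal R>0$ and ${\rm Im}\,\mathcal B>0$. The first three terms of (\ref{disp}) have non-negative imaginary parts, so ${\rm Im}\,\mathcal D>0$.

(iii) Let $Q_u=i|Q_u|$ and $Q_b>0$. Then ${\rm Re}\,\mathcal B<0\leq{\rm Im}\,\mathcal B$ and ${\rm Im}\,\mathcal R<0<{\rm Re}\,\mathcal R$, so ${\rm Im}(\mathcal{RB})>0$. The first three terms again have non-negative imaginary parts, and ${\rm Im}\,\mathcal D>0$.

(iv) Let both $Q$'s be of the form $i|Q|$. The terms containing $S$ are imaginary. The others are real and non-positive, and those proportional to $C$ are negative. Hence ${\rm Re}\,\mathcal D<0$.

In particular, $\mathcal D$ has no zero on the imaginary axis. As $\omega$ grows from $0$, we pass through (i), then at most one of (ii) and (iii), and finally (iv). Before (iv), $\mathcal D$ avoids the closed third quadrant, so its argument, which starts at $0$, stays in $(-\pi/2,\pi)$. In (iv) the argument must then stay in $(\pi/2,3\pi/2)$. It tends to $3\pi/2$, because $\mathcal D\simeq-i\mathcal D_\infty\omega^3$.

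Now go counterclockwise around a large half-disk in ${\rm Re}\,\Omega\geq0$. The argument changes by $3\pi$ on the arc and, by reflection symmetry, by $-3\pi$ on the imaginary axis. The total is zero, so $\mathcal D$ has no zeros inside.

For $C=0$, $\mathcal D$ is a locally uniform limit of the functions just considered, and it does not vanish identically. By Hurwitz's theorem it has no zeros with ${\rm Re}\,\Omega>0$. This completes the proof.

\subsection{Comparison with the bag result}\label{apcheck}

At the turning point we have $Y_u=0$. Normalizing $X_u=1$, Eq.~(\ref{mom}) with $\zeta=0$ gives $\delta\Lambda=G$. For $c^2=1/3$, let $\gamma_s^2=(1-3v^2)^{-1}$. Eq.~(\ref{XY}) gives
\[
a_u=v_u\gamma_{su}^2,\quad a_b=v_b\gamma_{sb}^2(1+4G),\quad \tau_u=-v_ua_u,\quad \tau_b=-G-v_ba_b .
\]
The force balance of Ref.~\cite{mms} is $\frac L4(1-T_u^2T_b^2/T_c^4)=\eta\langle\gamma v\rangle$, where the brackets denote the average over the two sides. Its variation is
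\[
2\langle\gamma a(1-\beta)\rangle=\gamma_b\beta_bG/v_b,\qquad
\beta_{u,b}=\frac{4\langle\gamma v\rangle v_{u,b}}{\gamma_{u,b}\,[T_c^4/(T_uT_b)^2-1]} .
\]
Using $v_b(1+4G)=v_u+\gamma_b^2\Delta v(1+3v_b^2)$, this becomes
\begin{equation}
\Delta v\left[\gamma_{sb}^2\gamma_b(1-\beta_b)-\frac{\gamma_b}2\right]+\frac{v_u}{\gamma_b^2}\left\langle\gamma_s^2\gamma(1-\beta)\right\rangle=0 .
\end{equation}
With $\gamma_s$ defined as above, this is the equation for $v_{\rm crit}$ of Ref.~\cite{mms}.

\section{The lower bound}\label{apbound}

\subsection{Reheating}

Let $v(\xi)$ be the fluid velocity in the frame of the bubble center, with $\xi=r/t$, and let $\mu=(\xi-v)/(1-\xi v)$. Between the wall and the shock at $\xi_{\rm sh}<1$, the standard profile has $0<v<\xi$ and $\mu<c_u$, and it obeys \cite{ekns}
\begin{equation}
-v'=\frac{2v}{\xi}\,\frac{1-v^2}{(1-\xi v)(1-\mu^2/c_u^2)},\qquad \frac{T'}{T}=\gamma^2\mu v' . \label{self}
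\end{equation}
The temperature decreases outwards and the shock is compressive, so $T_u\geq T_n$.

Define $f=\gamma T(1-\xi v)$ and $I=v/(1-\xi v)$. The second equation in (\ref{self}) gives $f'/f=-I$. The first gives $-v'\geq2v/\xi$, and therefore
\[
I'=\frac{v'+v^2}{(1-\xi v)^2}\leq-\frac{2I}{\xi}.
\]
At the wall, velocity addition gives $I=\gamma_w^2\Delta v=G/v_w$ and $f=\gamma_uT_u/\gamma_w$. Hence $I\leq Gv_w/\xi^2$, and $\int_{v_w}^{\xi_{\rm sh}}I\,d\xi\leq G(1-v_w)$.

In the frame of the shock, $\theta$ equals $f/\sqrt{1-\xi_{\rm sh}^2}$ on either side. The flux $J$ is continuous and $j$ cannot decrease, so $\theta$ cannot increase as the fluid crosses the shock. Thus $f\leq T_n$ just behind it. Integrating $f'/f=-I$ proves Eq.~(\ref{reheat}).

\subsection{Proof of Result II}

By Result I(a), stability implies $\Lambda\leq G/n$. We introduce
\[
x=\Delta v/v_w\in(0,1),\qquad U=\gamma_w^2v_w^2,\qquad g=\kappa/2-1>0,
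\]
so that $G=xU$ and $\rho\equiv\gamma_w^2/\gamma_u^2=1+(2-x)G$. We also set
\[
b_0=1-2gU,\qquad a_0=b_0-\kappa U/n,\qquad y=\frac{\Delta w}{\Delta w+\kappa P}\bigg|_{T_n}\in(0,1),
\]
and $\bar L_n=\bar L(T_n)$. Since $b_0=\gamma_w^2(1-v_w^2/c_0^2)$, the bound (\ref{bound}) is equivalent to
\begin{equation}
b_0y+\kappa\bar L_nU/2\geq a_0 . \label{goal}
\end{equation}
If $a_0\leq0$ this is immediate, because $b_0y\geq\min(b_0,0)\geq a_0$. We may therefore assume $0<a_0<b_0<1$.

\emph{Across the wall.} The matching conditions are
\[
\frac{w_b(T_b)}{w_u(T_u)}=\frac{1-x}{\rho},\qquad p_u(T_u)-p_b(T_b)=G\,w_b(T_b),\qquad \frac{T_u}{T_b}=e^\Lambda\rho^{1/2}.
\]
Let $M=e^{\kappa G/n}\rho^{\,g}>1$. Then $1<(T_u/T_b)^\kappa\leq\rho M$. We have $d\ln w_b/d\ln T\leq\kappa$ and $dp_b=w_b\,d\ln T$, so
\[
w_b(T_u)\leq\rho M\,w_b(T_b),\qquad p_b(T_u)-p_b(T_b)\leq w_b(T_b)\,(\rho M-1)/\kappa .
\]
In terms of $\pi(T)=\kappa P/w_u$, these give
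\begin{align}
\bar L(T_u)&\geq L_0\equiv1-(1-x)M,\\
\pi(T_u)&\leq\pi_0\equiv(1-x)(\rho M-1-\kappa G)/\rho .
\end{align}
Since $n\leq1$, we have $\rho M>e^{\kappa G}$, so $\pi_0>0$. Adding the two definitions,
\begin{equation}
L_0+\pi_0=x\,[\,b_0+(\kappa-1)G\,]/\rho . \label{sum}
\end{equation}
Furthermore, $1-1/M\leq\ln M\leq\kappa G/n+g(2-x)G$, and hence
\begin{equation}
\frac{L_0}{xM}=1-\frac{1-1/M}{x}\geq a_0+gG>0 . \label{L0}
\end{equation}

\emph{From $T_u$ to $T_n$.} Since $c_b\leq c_u$, the function $\bar L(T)$ is non-increasing. Thus $\bar L(T)\leq\bar L_n$ on $[T_n,T_u]$, and $\bar L_n\geq L_0$. The function $\pi$ obeys
\[
-d\pi/d\ln T=\kappa\bar L+(1+1/c_u^2)\,\pi .
\]
We compare it with $\pi_1=(\bar L_n+\pi_0)(T_u/T)^\kappa-\bar L_n$. This function is positive for $T\leq T_u$, satisfies $\pi_1(T_u)\geq\pi(T_u)$, and obeys
\[
-d\pi_1/d\ln T=\kappa\bar L_n+\kappa\pi_1\geq\kappa\bar L+(1+1/c_u^2)\,\pi_1 .
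\]
It follows that $\pi(T_n)\leq\pi_1(T_n)$. By Eq.~(\ref{reheat}), $(T_u/T_n)^\kappa\leq\rho^{\kappa/2}e^{\kappa G}\leq\rho M$. Using Eqs.~(\ref{sum}) and (\ref{L0}), we obtain
\begin{equation}
y=\frac{\bar L_n}{\bar L_n+\pi(T_n)}\geq\frac{\bar L_n}{(\bar L_n+\pi_0)\rho M}\geq\frac{L_0}{(L_0+\pi_0)\rho M}\geq\frac{a_0+gG}{b_0+(\kappa-1)G}.
\end{equation}
Eq.~(\ref{L0}) also gives $\bar L_nU\geq L_0U\geq a_0G$.

\emph{Conclusion.} Inserting these two estimates,
\begin{align}
b_0y+\frac{\kappa\bar L_nU}{2}-a_0
&\geq\frac{G\,[\,gb_0-(\kappa-1)a_0\,]}{b_0+(\kappa-1)G}+\frac{\kappa a_0G}{2}\nonumber\\
&\geq\frac{G\,[\,gb_0-(\kappa-1)a_0+\kappa a_0b_0/2\,]}{b_0+(\kappa-1)G}
=\frac{\kappa gUG\,(1/n-a_0)}{b_0+(\kappa-1)G}.
\end{align}
The last expression is positive because $a_0<1\leq1/n$. This proves (\ref{goal}).

\section{Perturbations of a slow bubble}\label{apsph}

We measure velocities in units of $v_w$, and we measure $\tau=\ln(T/T_n)$ and $\Lambda$ in units of $v_w^2$. For $v_w\to0$ the fluid equations become $\nabla\cdot\mathbf v=0$ and $\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla\tau$. At the wall we have $v_b=1$, $v_u=\Psi$ and $G=\bar L$. The unperturbed wall is at $r=t$ and the interior is at rest. Outside,
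\begin{equation}
v=\bar Lt^2/r^2,\qquad \tau=2\bar Lt/r-\bar L^2t^4/(2r^4).
\end{equation}

The flux perturbation is $X=\delta v_u/\Psi=\delta v_b$. The contribution of $B$ is of higher order in $v_w$, so $\delta\Lambda=\hat A\bar LX$. Eq.~(\ref{mom}) with $S=0$ gives $\delta\ln\theta_u=\Psi(1-\hat A)X$, and we have $\delta\ln\theta_b=\delta\ln\theta_u-\delta\Lambda$. Since $\delta\ln\theta=\delta\tau+v\,\delta v$, the temperature perturbations at the displaced wall are
\begin{equation}
\delta\tau_u=\Psi(\bar L-\hat A)X,\qquad \delta\tau_b=-(\bar L+\hat A)X . \label{taus}
\end{equation}

Write $\zeta=tf(t)$, and let $\alpha$ stand for the operator $1+t\,d/dt$. The incoming flow is irrotational, with a perturbed potential $t\,\psi(t)(t/r)^{N}Y_{\ell m}$. We evaluate the inflow speed and Bernoulli's equation at the displaced wall, including the gradients of the background. This gives
\begin{equation}
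\Psi X=(\alpha+2\bar L)f+N\psi,\qquad \delta\tau_u=-(\alpha+\Psi N)\psi-2\bar L\Psi f . \label{out}
\end{equation}
The amplitude of the velocity tangent to the wall is $u_\perp=\psi+\bar Lf$, and it is continuous.

Inside, the radial velocity at the wall is $u_r=\alpha f-X$. Incompressibility gives $\ell Nu_\perp=2u_r+r\partial_ru_r$. The perturbation $\delta\tau$ is harmonic, so it is proportional to $r^\ell$, and at the wall $t\,\partial_tu_r=-\ell\,\delta\tau_b$. Differentiating along the wall, we find $r\partial_ru_r=(\alpha-1)u_r+\ell\,\delta\tau_b$. Therefore, for an arbitrary interior vorticity,
\begin{equation}
\ell N(\psi+\bar Lf)=(\alpha+1)(\alpha f-X)+\ell\,\delta\tau_b . \label{in}
\end{equation}

Eliminating $\psi$, $\delta\tau_u$ and $\delta\tau_b$ from Eqs.~(\ref{taus})--(\ref{in}) leaves
\begin{align}
\Psi(\alpha+N-N\hat A)X&=\alpha(\alpha+2\bar L+\Psi N)f,\\
(\alpha+N+\ell\hat A)X&=\left[\alpha^2+N\alpha-\bar L\ell(\ell-1)\right]f .
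\end{align}
These equations have constant coefficients in $\ln t$. Eliminating $X$ gives the cubic with the coefficients (\ref{cubic}).

Let $\ell\geq2$. For $0\leq\hat A<1$ all the coefficients are positive, and
\[
d_2d_1\geq\bar L^2\Psi(\ell+3)\ell(\ell-1)>d_3d_0 .
\]
By the Routh--Hurwitz criterion, all the roots have negative real parts. For $\hat A=1$ there is a simple root at zero, and the other two have negative real parts.

For $\hat A>1$ only $d_0$ is negative, so there is exactly one positive root. The other two have a positive product and a negative sum, so their real parts are negative. Finally, $d_0$ is of order $\ell^3$, while the other coefficients are at most of order $\ell^2$. For large $\ell$ the cubic is thus negative at $\alpha=1$, and the positive root exceeds $1$. This proves Result III.

\end{document}
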